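\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{numpar}[thm]{\P}

\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Cf}{\mathcal{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kom}[2]{\mathbf{K}_{#1}(#2)}
\newcommand{\Ind}[2]{\mathbf{Ind}^{#1}(#2)}
\DeclareMathOperator{\cof}{cof}
\newcommand{\colim}{\varinjlim\nolimits}

\title{Recognising combinatorial model categories\\ from their presentable objects}
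\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\lambda$ be any uncountable regular cardinal. We give necessary and sufficient conditions, involving only $\lambda$-presentable objects, for two sets of morphisms between $\lambda$-presentable objects to generate a model structure on a locally $\lambda$-presentable category. No cardinal arithmetic is needed. We deduce a stronger form of Low's theorem on the heart of a combinatorial model category, and we determine which small model categories generate a model structure on their $\lambda$-ind-completion. For every regular $\lambda$, some do not. As an application, we show in ZFC that minimal model structures exist without any tractability hypothesis.
\end{abstract}

\section*{Introduction}

A locally $\lambda$-presentable category $\M$ is determined by its full subcategory $\Kom{\lambda}{\M}$ of $\lambda$-presentable objects. Given sets $\I$ and $\I'$ of morphisms in that subcategory, one would like to be able to tell, without leaving it, whether they are the generating cofibrations and generating trivial cofibrations of a model structure on $\M$. Low \cite{Low} proved a L\"owenheim--Skolem theorem of this kind. He assumes that there is a second regular cardinal $\kappa$ such that:
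\begin{itemize}
\item $\M$ is locally $\kappa$-presentable and $\kappa$ is sharply less than $\lambda$;
\item finite limits of $\lambda$-presentable objects are $\lambda$-presentable;
\item the hom-sets of $\Kom{\kappa}{\M}$ are $\lambda$-small;
\item $\I$ and $\I'$ are $\lambda$-small and lie in $\Kom{\kappa}{\M}$.
\end{itemize}
He concludes that the two weak factorisation systems restrict to $\Kom{\lambda}{\M}$, and that they underlie a model structure on $\M$ exactly when their restrictions underlie one on $\Kom{\lambda}{\M}$.

These hypotheses may force $\lambda$ to be much larger than the presentability rank of the data. This is unavoidable as long as one wants the factorisations to restrict (Example~\ref{ex:unbounded}). Henry \cite[Theorems 2.2 and 2.4]{Henry} found conditions that mention only the cofibrations and trivial cofibrations between $\lambda$-presentable objects and that suffice for a weak model structure or a left semi-model structure. He left open how to formulate such a result for Quillen model structures. Our main theorem does this, and its conditions are also necessary.

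\begin{thm*}
Let $\lambda$ be an uncountable regular cardinal, let $\M$ be a locally $\lambda$-presentable category, and let $\I$ and $\I'$ be sets of morphisms in $\K=\Kom{\lambda}{\M}$. Let $\Cf$ and $\Cf'$ be their closures in $\K$ under pushouts, retracts and transfinite composites of length $<\lambda$. Let $\Cf_0$ and $\Cf'_0$ consist of the members of $\Cf$ and $\Cf'$ with cofibrant domain and codomain. Then $\I$ and $\I'$ generate a model structure on $\M$ if and only if the following conditions hold:
\begin{enumerate}[label=\textup{(H\arabic*)},leftmargin=3.2em]
\item There is a class $\V$ of morphisms between cofibrant objects of $\K$, with the 2-out-of-3 property among such morphisms, such that $\Cf'_0=\Cf_0\cap\V$ and every such morphism factors as a member of $\Cf_0$ followed by a member of $\V$.
\item Every commutative square from a member of $\Cf_0$ to a member of $\Cf'$ factors through a member of $\Cf'_0$.
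\item $\Cf$ is the closure of $\Cf_0\cup\Cf'$ in $\K$ under pushouts, retracts and transfinite composites of length $<\lambda$.
\end{enumerate}
\end{thm*}

This is Theorem~\ref{thm:main}. Condition (H1) says, roughly, that the cofibrant objects of $\K$ form a category of cofibrant objects in the sense of Brown \cite{Brown}. The other two conditions control the objects that are not cofibrant. None of the three can be omitted, and the theorem is false for $\lambda=\aleph_0$, so finitely presentable data have to be tested at $\aleph_1$. The choice $\lambda=\aleph_1$ is available for chain complexes over any ring $R$ and for symmetric spectra. In these two cases \cite{Low} takes $\lambda>|R|$ and $\lambda=(2^{2^{\aleph_0}})^+$, respectively.

When the factorisations do restrict, we obtain Low's conclusion with almost none of his hypotheses.

\begin{thm*}
Let $\kappa<\lambda$ be regular cardinals and let $\M$ be a locally $\lambda$-presentable category. Let $\I$ be a set of morphisms in $\Kom{\kappa}{\M}$ and let $\I'$ be a set of morphisms in $\Kom{\lambda}{\M}$. If the weak factorisation systems they generate restrict to $\Kom{\lambda}{\M}$, then these underlie a model structure on $\M$ if and only if the restrictions underlie a model structure on $\Kom{\lambda}{\M}$.
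\end{thm*}

Theorem~\ref{thm:heart} contains this, as well as a version in which only the first factorisation system is assumed to restrict. It is natural to hope that $\kappa$ can be eliminated altogether, and Low's theorem is paraphrased in that form, as motivation, in \cite[Theorem 2.1]{Henry}. We show that the statement with $\kappa=\lambda$ is false for \emph{every} regular cardinal $\lambda$ (Theorem~\ref{thm:socle}). For uncountable $\lambda$, the only obstruction is (H3). It vanishes in the left proper case, and it can always be removed by shrinking the class of cofibrations (Theorem~\ref{thm:ind}). For $\lambda=\aleph_0$, our examples show that neither half of the properness hypothesis can be dropped from the existence theorem for strict model structures on pro-categories, due to Isaksen \cite{Isaksen} and, for small categories, to Barnea and Schlank \cite{BS}.

Finally, we apply these results to minimal, or left-determined, model structures.

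\begin{thm*}
Let $\I$ and $\mathcal{S}$ be sets of morphisms in a locally presentable category. There is a combinatorial model structure whose cofibrations are generated by $\I$ and whose weak equivalences form the smallest localiser containing $\mathcal{S}$.
\end{thm*}

Rosick\'y and Tholen \cite{RT} obtained left-determined model structures from Vop\v{e}nka's principle. Henry \cite[Theorem 1.4]{Henry} proved the above without large cardinals when the members of $\I$ have cofibrant domains, and he expected that this assumption could be removed. Theorem~\ref{thm:minimal} removes it.

Several ideas in the proofs come from earlier work. The approximation result in \S\ref{sec:approx} is a variant of the fat small object argument \cite[\S A.1.5]{HTT}, \cite{MRV}. We prove it by restricting to small subuniverses, as Cox, Kamsma and Rosick\'y do in \cite{CKR}. Our definition of weak equivalence is suggested by a factorisation property of weak equivalences that appears in the proof of Smith's theorem \cite{Beke} and in \cite[\S 3]{RR}. Condition (H3) is a form of the condition isolated in \cite[Theorem 1.6]{Henry}, and we verify it by a back-and-forth argument of the kind used in \cite[\S\S 1--2]{Low}.

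The paper is arranged as follows:
\begin{itemize}
\item \S\ref{sec:approx} shows how to approximate finite diagrams of cofibrations and trivial cofibrations by diagrams of $\lambda$-presentable objects.
\item \S\ref{sec:main} proves the main theorem.
\item \S\ref{sec:restrict} treats factorisation systems that restrict, ind-completions, and left properness.
\item \S\ref{sec:minimal} constructs minimal model structures.
\item \S\ref{sec:counter} contains the counterexamples.
\end{itemize}
Terminology and standard facts are gathered in \S\ref{sec:background}.

\section{Presentable approximations}
\label{sec:approx}

\begin{numpar}
\label{par:setting}
In this section and the next two, unless stated otherwise, $\lambda$ is an uncountable regular cardinal, $\M$ is a locally $\lambda$-presentable category, $\K=\Kom{\lambda}{\M}$, and $\I$ and $\I'$ are sets of morphisms in $\K$. Objects, morphisms and diagrams in $\K$ are called \textbf{compact}.

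Even in the absence of a model structure, we call the members of $\cof(\I)$, $\cof(\I')$, $\I^\square$ and $\I'^\square$ \textbf{cofibrations}, \textbf{trivial cofibrations}, \textbf{trivial fibrations} and \textbf{fibrations}, respectively. An object $X$ is \textbf{cofibrant} if $0\to X$ is a cofibration.
\end{numpar}

\begin{dfn}
A \textbf{closure rule} is a function $h$ whose domain is a set of finite sequences and whose values are $\lambda$-small sets. A set $N$ is \textbf{closed} under $h$ if $h(s)\subseteq N$ for every $s$ in the domain of $h$ whose terms all lie in $N$. A statement holds for \textbf{almost all} $N$ if there is a closure rule such that the statement holds for every $\lambda$-small set $N$ closed under it.
\end{dfn}

The empty sequence is allowed, so any given $\lambda$-small set is contained in almost all $N$. We will use the next lemma freely.

\begin{lem}
\leavevmode
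\begin{enumerate}[(i)]
\item A statement that holds for almost all $N$ holds for some $N$.
\item If each of fewer than $\lambda$ statements holds for almost all $N$, then so does their conjunction.
\item Let $D$ be a set. If, for each $d\in D$, the statement $\Phi_d$ holds for almost all $N$, then for almost all $N$, $\Phi_d$ holds for every $d\in D\cap N$.
\end{enumerate}
\end{lem}
\begin{proof}
(i). Close the empty set under the rule in $\omega$ steps. The result is $\lambda$-small because $\lambda$ is regular and uncountable.

(ii). Take the pointwise union of the rules.

(iii). If $h_d$ is a rule for $\Phi_d$, use the rule $h(d,s_1,\dots,s_n)=h_d(s_1,\dots,s_n)$.
\end{proof}

\begin{numpar}
Let $P$ be a small category. For almost all $N$, the objects and morphisms of $P$ that lie in $N$ form a $\lambda$-small subcategory $P\cap N$, which is full if $P$ is a poset.

Replace $\K$ by a small skeleton when forming the comma categories $\K/X$, and define $X|N$ to be the colimit of the projection $(\K/X)\cap N\to\M$. This object is compact and comes with a morphism $X|N\to X$. Given $f:X\to Y$, for almost all $N$ the functor $\K/X\to\K/Y$ carries $(\K/X)\cap N$ into $(\K/Y)\cap N$. It then induces a morphism $f|N:X|N\to Y|N$ over $f$. This construction respects identities and composition.
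\end{numpar}

\begin{lem}
\label{lem:presentation}
Let $x:P\to\K$ be a small $\lambda$-filtered diagram with colimit $X$ in $\M$. For almost all $N$, the comparison $\colim_{P\cap N}x\to X|N$ is defined and invertible. In particular, if $X$ is compact, then $X|N\to X$ is invertible for almost all $N$.
\end{lem}
\begin{proof}
Let $F:P\to\K/X$ be the induced functor. The category $P$ is filtered, every object $a$ of $\K/X$ has a morphism to some $Fp$, and any two morphisms $a\to Fp$ are coequalised by the image of some $p\to p'$. Each instance of these three properties involves finitely many objects and morphisms and has finitely many witnesses. Choosing witnesses gives a closure rule. So, for almost all $N$, $F$ restricts to a functor $P\cap N\to(\K/X)\cap N$ with the same three properties, and such a functor is cofinal.
\end{proof}

\begin{lem}
\label{lem:colimits}
Let $D$ be a small poset and let $X:D\to\M$ be a diagram with colimit $Y$. For almost all $N$, the morphisms $X_d|N\to Y|N$, where $d\in D\cap N$, form a colimiting cocone.
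\end{lem}
\begin{proof}
Call a diagram $x:D\to\M$ \emph{tame} if its vertices and its colimit are compact and $\colim_{D\cap N}x\to\colim_D x$ is invertible for almost all $N$. For $d\in D$ and compact $A$, the left Kan extension of $A$ along $\{d\}\to D$ is tame: it suffices that $d\in N$. These diagrams form a strong generator of $\lambda$-presentable objects in $[D,\M]$, and tame diagrams are closed under $\lambda$-small colimits. Hence every $\lambda$-presentable object of $[D,\M]$ is tame.

We may therefore write $X$ as a $\lambda$-filtered colimit $\colim_{p\in P}x^p$ of tame diagrams. Apply Lemma~\ref{lem:presentation} to $X_d=\colim_P x^p_d$ and to $Y=\colim_P\colim_D x^p$. For almost all $N$, we obtain canonical isomorphisms
\[
\colim_{d\in D\cap N}X_d|N\cong\colim_{p\in P\cap N}\colim_{d\in D\cap N}x^p_d\cong\colim_{p\in P\cap N}\colim_{d\in D}x^p_d\cong Y|N.\qedhere
\]
\end{proof}

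\begin{dfn}
A class of morphisms in $\K$ is \textbf{$\lambda$-saturated} if it contains the isomorphisms and is closed in $\K$ under pushouts, retracts and transfinite composites of length $<\lambda$. The \textbf{$\lambda$-saturation} of a class is the smallest $\lambda$-saturated class containing it.
\end{dfn}

\begin{prop}
\label{prop:reflection}
If $f\in\cof(\I)$, then $f|N$ is in the $\lambda$-saturation of $\I$ for almost all $N$. In particular, the $\lambda$-saturation of $\I$ is the class of compact members of $\cof(\I)$.
\end{prop}
\begin{proof}
A retraction is preserved by $(-)|N$ for almost all $N$. So we may assume that $f$ is the composite of a continuous chain $(X_\alpha)_{\alpha\le\gamma}$ in which $X_\alpha\to X_{\alpha+1}$ is a pushout of some $i_\alpha\in\I$. By Lemmas~\ref{lem:presentation} and~\ref{lem:colimits}, the following hold for almost all $N$:
\begin{itemize}
\item $0$ and $\gamma$ are in $N$, and for $\alpha<\gamma$ we have $\alpha\in N$ if and only if $\alpha+1\in N$.
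\item For $\alpha\in\gamma\cap N$, the morphism $X_\alpha|N\to X_{\alpha+1}|N$ is a pushout of $i_\alpha|N\cong i_\alpha$.
\item For each limit ordinal $\beta\le\gamma$ in $N$, we have $X_\beta|N\cong\colim_{\alpha\in\beta\cap N}X_\alpha|N$.
\end{itemize}
Thus $f|N$ is the composite of a continuous chain of pushouts of members of $\I$, indexed by the $\lambda$-small well-ordered set $(\gamma+1)\cap N$. The last claim follows because $f|N\cong f$ for almost all $N$ when $f$ is compact.
\end{proof}

\begin{cor}
\label{cor:approx}
Let $D$ be a finite poset. Every morphism $A\to X$ in $[D,\M]$ with $A$ compact factors through a compact diagram $\tilde X$ with the following properties:
\begin{enumerate}[(i)]
\item If $X_d$ is compact, then $\tilde X_d\to X_d$ is invertible.
\item If $X_d$ is cofibrant, then so is $\tilde X_d$.
\item If $X_d\to X_e$ is a cofibration (resp.\ trivial cofibration), then so is $\tilde X_d\to\tilde X_e$.
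\end{enumerate}
\end{cor}
\begin{proof}
For almost all $N$, the factorisation $A\cong A|N\to X|N\to X$ has these properties, by Lemma~\ref{lem:presentation} and by Proposition~\ref{prop:reflection} applied to $\I$ and to $\I'$.
\end{proof}

We call $\tilde X$ an \textbf{approximation} of $X$. By taking $A$ to be a left Kan extension, we can arrange that a given morphism from a compact object to a vertex of $X$, or a given square from a compact morphism to an edge of $X$, factors through the approximation.

\section{Combinatorial model structures}
\label{sec:main}

\begin{numpar}
We write $\Cf$ for the class of compact cofibrations and $\Cf'$ for the class of compact trivial cofibrations. The subclasses $\Cf_0$ and $\Cf'_0$ consist of the members with cofibrant domain and codomain. By Proposition~\ref{prop:reflection}, this agrees with the notation of the introduction, and (H3) is equivalent to the equation
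\[
\cof(\I)=\cof(\Cf_0\cup\Cf').
\]
Let $\W$ be the class of morphisms $f$ in $\M$ such that every square $i\to f$ with $i\in\Cf_0$ factors through a member of $\Cf'_0$.
\end{numpar}

\begin{lem}
\label{lem:cover}
Let $p:X\to Y$ have the right lifting property with respect to $\Cf_0$ and let $q:X'\to X$ be a trivial fibration with $X'$ cofibrant. Then $pq$ is a trivial fibration.
\end{lem}
\begin{proof}
Consider a square $i\to pq$, where $i:A\to B$ is in $\I$. By Corollary~\ref{cor:approx}, $A\to X'$ factors through a compact cofibrant object $A_1$. The square then factors through $A_1\to A_1\amalg_A B$. This is in $\Cf_0$, so it lifts against both $p$ and $q$, and hence against $pq$.
\end{proof}

\begin{lem}
\label{lem:invariance}
Assume \textup{(H1)}.
\begin{enumerate}[(i)]
\item If $f\in\W$ and $i\in\Cf_0$, then every square $i\to f$ factors as $i\to k\to f$, where $k\in\Cf'_0$ and $i\to k$ is a Reedy cofibration.
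\item Given a square $f'\to f$ whose two components are trivial fibrations, $f'\in\W$ if and only if $f\in\W$.
\end{enumerate}
\end{lem}
\begin{proof}
(i). Write $i:A\to B$, and factor the square through a member $G\to G'$ of $\Cf'_0$. Use (H1) twice to obtain factorisations
\[
A\to E\to G,\qquad E\amalg_A B\to E'\to G',
\]
each consisting of a member of $\Cf_0$ followed by a member of $\V$. The composite $k:E\to E\amalg_A B\to E'$ is in $\Cf_0$. It is in $\V$ because $E\to G$, $G\to G'$ and $E'\to G'$ are. So $k\in\Cf'_0$, and $i\to k$ is a Reedy cofibration by construction.

(ii). Let $i\in\Cf_0$. By Lemma~\ref{lem:reedy}, every square $i\to f$ lifts to $f'$, so $f'\in\W$ implies $f\in\W$. Conversely, suppose $f\in\W$ and consider a square $i\to f'$. Factor the composite $i\to f$ through $k$ as in (i). By Lemma~\ref{lem:reedy}, $k\to f$ lifts to a square $k\to f'$ extending $i\to f'$.
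\end{proof}

\begin{lem}
\label{lem:classes}
Assume \textup{(H1)}, \textup{(H2)} and \textup{(H3)}.
\begin{enumerate}[(i)]
\item Every trivial cofibration is a cofibration and is in $\W$.
\item The trivial fibrations are precisely the fibrations that are in $\W$.
\item A cofibration between cofibrant objects that is in $\W$ is a trivial cofibration.
\end{enumerate}
\end{lem}
\begin{proof}
(i). The first claim follows from (H3). By Corollary~\ref{cor:approx}, a square from a member of $\Cf_0$ to a trivial cofibration factors through a member of $\Cf'$. By (H2), it then factors through a member of $\Cf'_0$.

(ii). A trivial fibration $p$ is a fibration by (i). If $i:A\to B$ is in $\Cf_0$, then any square $i\to p$ has a diagonal filler and so factors through $\mathrm{id}_B$. Hence $p\in\W$. Conversely, a fibration in $\W$ has the right lifting property with respect to $\Cf'$, and therefore also with respect to $\Cf_0$. By (H3), it is a trivial fibration.

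(iii). Let $u:X\to Z$ be such a cofibration. Factor it as a trivial cofibration $j:X\to Y$ followed by a fibration $p:Y\to Z$. It suffices to show that $p\in\W$, for then $p$ is a trivial fibration by (ii), and $u$ is a retract of $j$.

Consider a square $i\to p$, where $i:A\to B$ is in $\Cf_0$. Choose an approximation $X_1\to Y_1$ of $j$ such that $A\to Y$ factors through $Y_1$. This approximation is in $\Cf'_0$. Put $B_1=Y_1\amalg_A B$. The composite $X_1\to Y_1\to B_1$ is in $\Cf_0$, and the morphisms $X_1\to X$ and $B_1\to Z$ form a square from it to $u$. By Lemma~\ref{lem:invariance}, this square factors through a member $k:E\to E'$ of $\Cf'_0$ in such a way that $E\amalg_{X_1}B_1\to E'$ is a cofibration. Now $k$ is the composite
\[
E\longrightarrow E\amalg_{X_1}Y_1\longrightarrow E\amalg_{X_1}B_1\longrightarrow E'.
\]
The first morphism is in $\Cf'_0$, and the composite $k'$ of the other two is in $\Cf_0$. By (H1), $k'\in\Cf'_0$.

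The morphisms $E\to X\to Y$, $Y_1\to Y$ and $E'\to Z$ define a square $k'\to p$. The morphisms $A\to Y_1\to E\amalg_{X_1}Y_1$ and $B\to B_1\to E'$ define a square $i\to k'$. Their composite is the given square, so $p\in\W$.
\end{proof}

\begin{thm}
\label{thm:main}
In the setting of \P\ref{par:setting}, the following are equivalent:
\begin{enumerate}[(i)]
\item $\I$ and $\I'$ generate a model structure on $\M$.
\item Conditions \textup{(H1)}, \textup{(H2)} and \textup{(H3)} hold.
\end{enumerate}
In that case, the class of weak equivalences is $\W$.
\end{thm}
\begin{proof}
(i) $\Rightarrow$ (ii). For (H1), let $\V$ be the class of weak equivalences between compact cofibrant objects. Only the factorisation needs proof. Given $f:A\to B$ between such objects, factor $(f,\mathrm{id}):A\amalg B\to B$ in $\M$ as a cofibration $A\amalg B\to Z$ followed by a trivial fibration. Then $B\to Z$ is a trivial cofibration. An approximation of $B\to A\amalg B\to Z\to B$ has the form
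\[
B\to A\amalg B\to\tilde Z\to B,
\]
where $A\amalg B\to\tilde Z$ is a cofibration and $B\to\tilde Z$ is a trivial cofibration. The retraction $\tilde Z\to B$ is therefore a weak equivalence, and $A\to\tilde Z\to B$ is the required factorisation of $f$.

For (H2), consider a square $i\to j$ with $i\in\Cf_0$ and $j\in\Cf'$. It lifts to a cofibrant replacement $j'$ of $j$, and $j'$ is a trivial cofibration between cofibrant objects. The lifted square factors through an approximation of $j'$, which is in $\Cf'_0$.

For (H3), we certainly have $\Cf_0\cup\Cf'\subseteq\cof(\I)$. Let $p$ have the right lifting property with respect to $\Cf_0\cup\Cf'$. Then $p$ is a fibration, and it is a weak equivalence by Lemma~\ref{lem:cover} and the 2-out-of-3 property. So $p\in\I^\square$, as required.

\medskip
(ii) $\Rightarrow$ (i). We first show that $\W$ has the 2-out-of-3 property. Let $X\to Y\to Z$ be a commutative triangle with two edges in $\W$, and let $h$ be the third edge. By Lemma~\ref{lem:invariance}, we may pass to a cofibrant replacement and assume that all three edges are cofibrations between cofibrant objects. By Lemma~\ref{lem:classes}, the two given edges are then trivial cofibrations.

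Any square $i\to h$ with $i\in\Cf_0$ factors through the corresponding edge $\tilde h$ of an approximation of the triangle. All three edges of the approximation are in $\Cf_0$, and the two other than $\tilde h$ are in $\Cf'_0$. By (H1), $\tilde h\in\Cf'_0$. Hence $h\in\W$.

In view of Lemma~\ref{lem:classes}, it remains to show that every cofibration $u$ in $\W$ is a trivial cofibration. Write $u=pj$, with $j$ a trivial cofibration and $p$ a fibration. Then $p\in\W$ by the 2-out-of-3 property, so $p$ is a trivial fibration and $u$ is a retract of $j$.
\end{proof}

\begin{cor}
Restriction to $\K$ is a bijection from the $\lambda$-combinatorial model structures on $\M$ to the pairs $(\Cf,\Cf')$ of $\lambda$-saturated classes in $\K$ that satisfy \textup{(H1)}, \textup{(H2)} and \textup{(H3)}.
\end{cor}
\begin{proof}
This follows from Proposition~\ref{prop:reflection} and Theorem~\ref{thm:main}.
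\end{proof}

\section{Restricted factorisation systems}
\label{sec:restrict}

\begin{dfn}
A weak factorisation system on $\M$ \textbf{restricts} to $\K$ if every compact morphism has a factorisation, as a member of the left class followed by a member of the right class, through a compact object. By the retract argument, the compact members of the two classes then form a weak factorisation system on $\K$.

A class $\V$ of compact morphisms is \textbf{compatible} (with $\I$ and $\I'$) if it has the 2-out-of-3 property in $\K$, contains the compact trivial fibrations, and satisfies $\Cf'=\Cf\cap\V$.
\end{dfn}

\begin{prop}
\label{prop:compatible}
Suppose the weak factorisation system generated by $\I$ restricts to $\K$, and let $\V$ be a compatible class. Then \textup{(H1)} and \textup{(H2)} hold. Moreover, \textup{(H3)} holds in each of the following cases:
\begin{enumerate}[(i)]
\item The members of $\I$ have cofibrant domains.
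\item $\V$ is closed under pushouts along compact cofibrations.
\item There is a regular cardinal $\kappa<\lambda$ such that the colimit in $[\mathbf 2,\M]$ of any $\kappa$-chain of compact trivial fibrations is in $\V$.
\end{enumerate}
\end{prop}
\begin{proof}
For (H1), take the members of $\V$ between cofibrant objects. For (H2), a member $j$ of $\Cf'$ has a compact cofibrant replacement $j'$. This is in $\Cf_0\cap\V=\Cf'_0$, and every square from a member of $\Cf_0$ to $j$ lifts to $j'$.

We turn to (H3). Let $p:X\to Y$ have the right lifting property with respect to $\Cf_0\cup\Cf'$, and let $i:A\to B$ be in $\I$. Since $\Cf'\subseteq\Cf$, we need only find a diagonal filler for each square $i\to p$. For this, it is enough to factor the square through some $v\in\V$. Indeed, we can write $v=rj$, with $j$ a compact cofibration and $r$ a compact trivial fibration, and then $j\in\Cf'$. Lifting $i$ against $r$ factors the square through $j$, and $j$ lifts against $p$.

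\medskip
(i). Here $i\in\Cf_0$, so there is nothing to prove.

\medskip
(ii). Let $A'\to B'$ be a compact cofibrant replacement of $i$ and put $P=A\amalg_{A'}B'$. By hypothesis, $B'\to P$ is in $\V$, so $P\to B$ is in $\V$. As $A\to P$ is a pushout of a member of $\Cf_0$, the morphism $A\to X$ extends to a morphism $P\to X$ over $Y$. Thus the square factors through $P\to B$.

\medskip
(iii). Choose a trivial fibration $q:X'\to X$ with $X'$ cofibrant. By Lemma~\ref{lem:cover}, $pq$ is also a trivial fibration. Consider the category of compact diagrams $E'\to E\to B$ equipped with a morphism to $X'\to X\to Y$ whose last component is the given $B\to Y$. Each object maps to two others, constructed as follows:
\begin{itemize}
\item Factor $E'\to E$ in $\K$ as a cofibration $E'\to E''$ followed by a trivial fibration, and lift against $q$ to obtain $E''\to X'$. This yields $E''\to E\to B$, in which the first morphism is a trivial fibration.
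\item Factor $E'\to B$ in $\K$ as a cofibration $E'\to E''$ followed by a trivial fibration, and lift against $pq$ to obtain $E''\to X'$. This yields $E''\to E\amalg_{E'}E''\to B$, in which the composite is a trivial fibration.
\end{itemize}
Starting from $0\to A\to B$, apply these two operations alternately for $\kappa$ steps, taking colimits at limit ordinals. All the diagrams are compact, because $\kappa<\lambda$. Let $E'\to E\to B$ be the diagram at stage $\kappa$. Each operation is used cofinally often, so both $E'\to E$ and $E'\to B$ are colimits of $\kappa$-chains of compact trivial fibrations. They are therefore in $\V$, and so is $E\to B$. The given square factors through $E\to B$.
\end{proof}

\begin{thm}
\label{thm:heart}
In the setting of \P\ref{par:setting}, suppose $\I$ lies in $\Kom{\kappa}{\M}$ for some regular cardinal $\kappa<\lambda$, and suppose the weak factorisation system generated by $\I$ restricts to $\K$. The following are equivalent:
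\begin{enumerate}[(i)]
\item $\I$ and $\I'$ generate a model structure on $\M$.
\item There is a compatible class of morphisms in $\K$.
\end{enumerate}
If the weak factorisation system generated by $\I'$ also restricts, then these are equivalent to:
\begin{enumerate}[(i),start=3]
\item The restricted weak factorisation systems underlie a model structure on $\K$.
\end{enumerate}
\end{thm}
\begin{proof}
If (i) holds, then the compact weak equivalences witness (ii), and also (iii) when both systems restrict. If (iii) holds, then the weak equivalences of $\K$ form a compatible class. Finally, trivial fibrations are closed under $\kappa$-filtered colimits, so (ii) implies (i) by Proposition~\ref{prop:compatible}(iii) and Theorem~\ref{thm:main}.
\end{proof}

Low's hypotheses imply that both systems restrict \cite[Proposition 5.7]{Low}, so the equivalence quoted in the introduction is a special case. Here is a case in which there is no bound on the hom-sets or on the number of generators.

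\begin{cor}
\label{cor:successor}
Let $\kappa$ be any regular cardinal, let $\M$ be locally $\kappa$-presentable, and let $\I$ and $\I'$ be sets of morphisms in $\Kom{\kappa}{\M}$ whose weak factorisation systems restrict to $\Kom{\kappa}{\M}$. Then these also restrict to $\Kom{\kappa^+}{\M}$, and they underlie a model structure on $\M$ if and only if they do so on $\Kom{\kappa^+}{\M}$.
\end{cor}
\begin{proof}
A morphism $f:X\to Y$ in $\Kom{\kappa^+}{\M}$ is the colimit of a $\kappa^+$-small diagram of morphisms in $\Kom{\kappa}{\M}$. Exhausting the diagram by $\kappa$-small subgraphs, we write $f$ as the colimit of a $\kappa$-chain of morphisms $X_\alpha\to Y_\alpha$ in $\Kom{\kappa}{\M}$.

Fix one of the two factorisation systems. Define $Z_\alpha$ recursively by factoring $X_\alpha\amalg_{X_{<\alpha}}Z_{<\alpha}\to Y_\alpha$ in $\Kom{\kappa}{\M}$, where the subscript $<\alpha$ denotes the colimit over all $\beta<\alpha$. Then $Z=\colim_{\alpha<\kappa}Z_\alpha$ is $\kappa^+$-presentable. The morphism $X\to Z$ is a transfinite composite of pushouts of the left factors, and $Z\to Y$ is a $\kappa$-filtered colimit of the right factors. So the system restricts, and Theorem~\ref{thm:heart} applies with $\lambda=\kappa^+$.
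\end{proof}

The next result extends the construction in \cite[Theorem 5.14(i)]{Low} from miniature model categories to all small model categories with $\lambda$-small colimits. Neither limits nor functorial factorisations are required.

\begin{thm}
\label{thm:ind}
Let $\lambda$ be an uncountable regular cardinal, let $\K$ be an essentially small category with $\lambda$-small colimits and a model structure, and let $\M=\Ind{\lambda}{\K}$.
\begin{enumerate}[(i)]
\item There is a unique $\lambda$-combinatorial model structure on $\M$ that induces on $\K$ the given trivial cofibrations and the given cofibrations between cofibrant objects.
\item The embedding $\K\to\M$ preserves and reflects weak equivalences and fibrations.
\item The following are equivalent:
\begin{itemize}
\item The embedding preserves cofibrations.
\item The cofibrations and trivial cofibrations of $\K$ generate a model structure on $\M$.
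\item Every cofibration of $\K$ is in the $\lambda$-saturation of the trivial cofibrations and the cofibrations between cofibrant objects.
\end{itemize}
\item The conditions in \textup{(iii)} hold if $\K$ is left proper, or if its weak equivalences are closed under colimits of $\kappa$-chains for some regular cardinal $\kappa<\lambda$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $\I$ and $\I'$ be sets of representatives for the cofibrations and trivial cofibrations of $\K$. The weak factorisation systems they generate on $\M$ restrict to the given ones on $\K$, and the weak equivalences of $\K$ form a compatible class. By Proposition~\ref{prop:compatible}, (H1) and (H2) hold.

(i). Replace $\I$ by a set of representatives for $\Cf_0\cup\Cf'$. The new class of cofibrations is contained in the old one and contains $\Cf_0$. So the compact cofibrant objects and the classes $\Cf_0$, $\Cf'$ and $\Cf'_0$ are unchanged. Hence (H1) and (H2) still hold, (H3) holds by construction, and Theorem~\ref{thm:main} yields the model structure. It is unique because, by (H3), every $\lambda$-combinatorial model structure is determined by $\Cf_0$ and $\Cf'$.

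(ii). In both categories, the fibrations are detected by lifting against $\Cf'$. Let $f$ be a morphism of $\K$ and let $f'\in\Cf_0$ be a cofibrant replacement of $f$ in $\K$. Trivial fibrations of $\K$ are trivial fibrations of $\M$. So, in either category, $f$ is a weak equivalence if and only if $f'\in\Cf'$.

(iii). Each condition is equivalent to (H3) for the original pair $\I$, $\I'$. For the second condition, this is Theorem~\ref{thm:main}.

(iv). Use Proposition~\ref{prop:compatible}.
\end{proof}

Low \cite[Remark 5.17]{Low} could detect left properness on $\Kom{\lambda}{\M}$ only for sufficiently large $\lambda$. In fact, there is no need to increase $\lambda$.

\begin{prop}
Suppose $\I$ and $\I'$ generate a model structure on $\M$ and the weak factorisation system generated by $\I$ restricts to $\K$. If pushouts of compact weak equivalences along compact cofibrations are weak equivalences, then $\M$ is left proper.
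\end{prop}
\begin{proof}
We claim that every square from a compact morphism $A\to B$ to a weak equivalence $w$ factors through a compact weak equivalence. Factor $A\to B$ in $\K$ as a cofibration $c:A\to B_1$ followed by a trivial fibration, and write $w=qj$ with $j$ a trivial cofibration and $q$ a trivial fibration. The square $c\to w$ lifts to $j$, so it factors through some $G\to G'$ in $\Cf'$. Choose (cofibration, trivial fibration)-factorisations $A\to E\to G$ and $E\amalg_A B_1\to E'\to G'$ in $\K$. Then $E\to E'$ is a weak equivalence and $B_1\to E'$ is a cofibration. By hypothesis, $E\to E'\to E'\amalg_{B_1}B$ is a weak equivalence, and the original square factors through it.

Now consider a span $Y\leftarrow X\to Z$ whose left leg is a weak equivalence and whose right leg is a cofibration, and let $w'$ be $Z\to Y\amalg_X Z$. The span is a $\lambda$-filtered colimit of compact spans $Y_1\leftarrow X_1\to Z_1$. So a square $i\to w'$ with $i\in\Cf_0$ factors through $Z_1\to Y_1\amalg_{X_1}Z_1$ for one of them. By Corollary~\ref{cor:approx}, we may assume that $X_1\to Z_1$ is a cofibration. Applying the claim to the left leg and replacing the right leg by a pushout, we may also assume that $X_1\to Y_1$ is a weak equivalence. Then $Z_1\to Y_1\amalg_{X_1}Z_1$ is in $\W$, so the square factors through a member of $\Cf'_0$. Hence $w'\in\W$.
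\end{proof}

\section{Minimal model structures}
\label{sec:minimal}

\begin{numpar}
In this section, $\M$ is any locally presentable category and $\I$ is any set of morphisms in $\M$. Cofibrations and trivial fibrations are the members of $\cof(\I)$ and $\I^\square$, as before. We fix a regular cardinal $\kappa$ such that $\M$ is locally $\kappa$-presentable and $\I$ lies in $\Kom{\kappa}{\M}$.
\end{numpar}

We use the definition of localiser in \cite[Definition 1.1]{Henry}.

\begin{dfn}
A \textbf{localiser} is a class $\mathcal L$ of morphisms in $\M$ that has the 2-out-of-3 property and contains the trivial fibrations, and such that the cofibrations in $\mathcal L$ are closed under pushouts and transfinite composites.
\end{dfn}

A telescope argument shows that closure under retracts is automatic.

\begin{lem}
\label{lem:retracts}
The cofibrations in a localiser $\mathcal L$ are closed under retracts.
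\end{lem}
\begin{proof}
Let $j:A\to B$ be a retract of a cofibration $k$ in $\mathcal L$. After replacing $k$ by a pushout, we may assume that $k:A\to D$ and that $B$ is a retract of $D$ under $A$. Let $e:D\to D$ be the associated idempotent, so that $ek=k$.

We construct a continuous chain $(D_\alpha)_{\alpha\le\kappa}$ and morphisms $t_\alpha:D_\alpha\to D$ for $\alpha<\kappa$, such that $t_\beta$ restricts to $et_\alpha$ whenever $\alpha<\beta$. Put $D_0=A$ and $t_0=k$. Given $t_\alpha$, factor $et_\alpha$ as a cofibration $D_\alpha\to D_{\alpha+1}$ followed by a trivial fibration $t_{\alpha+1}$. At a limit ordinal $\beta$, let $t_\beta$ be induced by the morphisms $et_\alpha$.

Each $t_\alpha$ restricts to $k$ on $A$, so each $A\to D_{\alpha+1}$ is in $\mathcal L$. By induction, all the morphisms $D_\alpha\to D_{\alpha+1}$ and $A\to D_\alpha$ are in $\mathcal L$, including $A\to D_\kappa$. The $t_\alpha$ form a natural transformation to the $\kappa$-chain with vertices $D$ and transition morphisms $e$, whose colimit is $B$. The induced morphism $D_\kappa\to B$ is a $\kappa$-filtered colimit of the trivial fibrations $t_{\alpha+1}$, so it is a trivial fibration. As $j$ is the composite $A\to D_\kappa\to B$, it is in $\mathcal L$.
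\end{proof}

\begin{thm}
\label{thm:minimal}
For every set $\mathcal S$ of morphisms in $\M$, there is a combinatorial model structure on $\M$ with cofibrations $\cof(\I)$ whose weak equivalences form the smallest localiser containing $\mathcal S$.
\end{thm}
\begin{proof}
Choose a regular cardinal $\lambda>\kappa$ such that $\mathcal S$ lies in $\K=\Kom{\lambda}{\M}$ and the weak factorisation system generated by $\I$ restricts to $\K$. Let $\V$ be the smallest class of morphisms in $\K$ that contains $\mathcal S$ and the compact trivial fibrations, has the 2-out-of-3 property, and is such that $\Cf\cap\V$ is $\lambda$-saturated. It exists because $\K$ is essentially small.

Let $\I'$ be a set of representatives for $\Cf\cap\V$. By Proposition~\ref{prop:reflection}, $\Cf'=\Cf\cap\V$, so $\V$ is compatible. By Theorem~\ref{thm:heart}, $\I$ and $\I'$ generate a model structure. Its weak equivalences form a localiser. They include $\mathcal S$, because every member of $\V$ factors as a member of $\Cf'$ followed by a trivial fibration.

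Let $\mathcal L$ be any localiser containing $\mathcal S$. By Lemma~\ref{lem:retracts}, $\mathcal L$ contains $\V$, and hence also $\cof(\I')$. It contains the trivial fibrations too, so it contains all the weak equivalences.
\end{proof}

\section{Counterexamples}
\label{sec:counter}

The first two examples come from a coreflection and a reflection that are not simple in the sense of Cassidy, H\'ebert and Kelly \cite{CHK}. The first shows that $\kappa<\lambda$ cannot be weakened to $\kappa\le\lambda$ in Theorem~\ref{thm:heart}, that $\kappa^+$ cannot be replaced by $\kappa$ in Corollary~\ref{cor:successor}, and that (H3) cannot be omitted from Theorem~\ref{thm:main}.

\begin{thm}
\label{thm:socle}
For every regular cardinal $\lambda$, there is an essentially small abelian category $\K$ with $\lambda$-small colimits and a right proper model structure whose cofibrations and trivial cofibrations do not generate a model structure on $\Ind{\lambda}{\K}$.
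\end{thm}
\begin{proof}
Let $R$ be the free associative $\mathbb F_2$-algebra on generators $x_\beta$, for $\beta<\lambda$, and let $\K$ be the category of left $R$-modules of cardinality $\le\lambda$. Define a left exact functor $S:\K\to\K$ by
\[
SX=\{v\in X : x_\beta v=0\text{ for all }\beta<\lambda\}.
\]
Let the weak equivalences be the morphisms inverted by $S$, let every morphism be a fibration, and let the cofibrations be the morphisms with the left lifting property with respect to the weak equivalences. A morphism that lifts against itself is invertible, so the trivial cofibrations are the isomorphisms. Weak equivalences have the 2-out-of-3 property and are closed under retracts and pullbacks. We will therefore have a right proper model structure once we factor every morphism as a cofibration followed by a weak equivalence.

For a module $N$, define submodules by $N_0=0$, $N_{\alpha+1}/N_\alpha=S(N/N_\alpha)$, and unions at limit ordinals. Let $tN$ be the eventual value, so that $S(N/tN)=0$. By induction, every homomorphism from $tN$ to a module $L$ with $SL=0$ vanishes. The kernel of a weak equivalence is such a module $L$, so $tN\to0$ is a cofibration. Also, $0\to SY$ is a cofibration for every $Y$, since a homomorphism $SY\to Y'$ takes values in $SY'$.

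Given $f:X\to Y$, let $N$ be the kernel of $X\oplus SY\to Y$ and put $Z=(X\oplus SY)/tN$. Then $X\to Z$ is a pushout of $0\to SY$ followed by a pushout of $tN\to0$, so it is a cofibration. The homomorphism $SZ\to SY$ has a section, and its kernel is $S(N/tN)=0$. So $Z\to Y$ is a weak equivalence, as required.

Now let $V$ be the module with $\mathbb F_2$-basis $(e_\alpha)_{\alpha<\lambda}$ and action
\[
x_\beta e_\alpha=\begin{cases}e_\beta&\text{if }\beta<\alpha,\\0&\text{otherwise.}\end{cases}
\]
For $\gamma<\lambda$, let $V_\gamma$ be the submodule spanned by the $e_\alpha$ with $\alpha<\gamma$. We claim that
\[
S(V/V_\gamma)=V_{\gamma+1}/V_\gamma.
\]
The inclusion $\supseteq$ is clear. Conversely, let $v$ be a sum of distinct basis elements with indices $\ge\gamma$, whose largest index $\alpha$ is greater than $\gamma$. Let $\beta$ be the second largest index, or $\gamma$ if there is none. Then $x_\beta v=e_\beta\notin V_\gamma$. This proves the claim. It follows that $tV=V$, so $V\to0$ is a cofibration.

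Let $Y$ be the colimit in $\Ind{\lambda}{\K}$ of the $\lambda$-chain $(V/V_\gamma)_{\gamma<\lambda}$. The inclusions $S(V/V_\gamma)\to V/V_\gamma$ are trivial fibrations, and by the claim the transition morphisms between their domains are zero. Their colimit is thus $0\to Y$, which is therefore a trivial fibration. The morphism $Y\to0$ is a fibration. If we had a model structure, it would be a trivial fibration by the 2-out-of-3 property. The canonical morphism $V\to Y$ would then extend along the cofibration $V\to0$. Since $V$ is $\lambda$-presentable in $\Ind{\lambda}{\K}$, the quotient map $V\to V/V_\gamma$ would vanish for some $\gamma<\lambda$, which is false.
\end{proof}

The second example shows that Theorem~\ref{thm:main}, and the left proper case of Theorem~\ref{thm:ind}, fail for $\lambda=\aleph_0$.

\begin{thm}
\label{thm:pruefer}
Let $p$ be a prime and let $\K$ be the category of finite abelian $p$-groups. There is a left proper model structure on $\K$ whose cofibrations and trivial cofibrations satisfy \textup{(H1)}, \textup{(H2)} and \textup{(H3)} with $\lambda=\aleph_0$, but do not generate a model structure on $\Ind{\aleph_0}{\K}$.
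\end{thm}
\begin{proof}
Let every morphism be a cofibration, and let $f:A\to B$ be a weak equivalence if $A/pA\to B/pB$ is invertible. By Nakayama's lemma, this means that $f$ is surjective and $\ker f\subseteq pA$. Let $f$ be a fibration if $\ker f\cap pA=0$. Weak equivalences lift against fibrations, and both classes are closed under retracts. Every $f$ factors as
\[
A\to A/(\ker f\cap pA)\to B,
\]
which is a weak equivalence followed by a fibration. The trivial fibrations are the isomorphisms. So this is a model structure. It is left proper because every weak equivalence is a trivial cofibration, and the three conditions hold because every object is cofibrant.

The ind-completion is the category of $p$-primary torsion abelian groups. There, the trivial cofibrations are surjective because the generating ones are. The trivial fibrations are surjective because they lift against each $0\to\Z/p^n$. So in a model structure with these classes, every weak equivalence would be surjective.

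Let $P=\Z[1/p]/\Z$. The morphism $P\to0$ is the transfinite composite of the morphisms $P/P[p^n]\to P/P[p^{n+1}]$, each of which is a pushout of $\Z/p^2\to\Z/p$. Hence it is a trivial cofibration. The 2-out-of-3 property would make $0\to P$ a weak equivalence, but this is not surjective.
\end{proof}

\begin{remark}
Barnea, Harpaz and Horel \cite[\S 4.3]{BHH} remark that they know of no weak fibration category whose essentially levelwise weak equivalences fail to have the 2-out-of-3 property. The opposites of the two categories above, with $\lambda=\aleph_0$, are examples. In Theorem~\ref{thm:socle}, $0\to Y$ is a filtered colimit of weak equivalences of $\K$, whereas $Y\to0$ is not, since any such colimit is a trivial fibration. In Theorem~\ref{thm:pruefer}, $P\to0$ is the filtered colimit of the weak equivalences $\Z/p^n\to\Z/p$, whereas $0\to P$ is not a filtered colimit of surjections.
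\end{remark}

\begin{example}
Conditions (H1) and (H2) cannot be omitted either.
\begin{itemize}
\item In the category of sets, take $\I=\{\emptyset\to1\}$ and $\I'=\emptyset$. Every object is cofibrant, so (H2) and (H3) hold. If (H1) held, then factoring $2\to1$ would give a member $Z\to1$ of $\V$ with $|Z|\ge2$. Its sections would be non-invertible members of $\Cf'_0$, which is impossible.
\item In the poset $\{0<1<2\}$, take $\I=\{0\to2,\,1\to2\}$ and $\I'=\{1\to2\}$. The cofibrant objects are $0$ and $2$. Condition (H3) holds, and (H1) holds with $\V$ the class of identities. But the square from $0\to2$ to $1\to2$ does not factor through an identity, so (H2) fails.
\end{itemize}
\end{example}

\begin{example}
\label{ex:unbounded}
For each uncountable regular $\lambda$, there is an $\aleph_0$-combinatorial model category whose factorisations do not restrict to the $\lambda$-presentable objects. Let $R=k\oplus V$ be the square-zero extension of a field $k$ by a vector space of dimension $\lambda$, and consider the projective model structure on chain complexes of $R$-modules. For $0\ne v\in V$, the finitely presented module $R/Rv$ has a minimal free resolution
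\[
\cdots\to R^{(\lambda)}\to R\xrightarrow{v}R,
\]
so $\operatorname{Tor}^R_2(k,R/Rv)$ has dimension $\lambda$. Hence $R/Rv$ has no $\lambda$-presentable cofibrant replacement. Theorem~\ref{thm:main} nevertheless applies to this category at $\aleph_1$.
\end{example}

\appendix
\section{Terminology and standard facts}
\label{sec:background}

\begin{numpar}
A set is \textbf{$\lambda$-small} if it has cardinality $<\lambda$. We use the following facts about a regular cardinal $\lambda$. Unless another source is given, see \cite[Chapter 1]{AR}.
\begin{itemize}
\item The $\lambda$-presentable objects of a category are closed under $\lambda$-small colimits.
\item A cocomplete category with a strong generator of $\lambda$-presentable objects is locally $\lambda$-presentable, and its $\lambda$-presentable objects are the closure of that generator under $\lambda$-small colimits.
\item If $\M$ is locally $\lambda$-presentable and $D$ is a finite poset, then $[D,\M]$ is locally $\lambda$-presentable, and its $\lambda$-presentable objects are the diagrams in $\Kom{\lambda}{\M}$.
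\item If $\K$ is essentially small and has $\lambda$-small colimits, then its free completion $\Ind{\lambda}{\K}$ under $\lambda$-filtered colimits is locally $\lambda$-presentable. The embedding of $\K$ preserves $\lambda$-small colimits and is an equivalence onto the $\lambda$-presentable objects.
\item In a locally $\lambda$-presentable category, every $\lambda^+$-presentable object is a $\lambda^+$-small colimit of $\lambda$-presentable objects \cite[Proposition 2.3.11]{MP}.
\end{itemize}
\end{numpar}

\begin{numpar}
A \textbf{square} $f\to g$ is a morphism in the arrow category $[\mathbf 2,\M]$. For a set $\I$ of morphisms in a locally presentable category, $\I^\square$ is the class of morphisms with the right lifting property with respect to $\I$, and $\cof(\I)$ is the class of retracts of transfinite composites of pushouts of members of $\I$. We use the same notation for essentially small classes. The following facts can be found in \cite[\S 1]{Beke} and \cite[\S 4]{Low}.
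\begin{itemize}
\item $(\cof(\I),\I^\square)$ is a weak factorisation system.
\item If $\I$ lies in $\Kom{\kappa}{\M}$, then $\I^\square$ is closed under $\kappa$-filtered colimits in $[\mathbf 2,\M]$.
\item This weak factorisation system restricts to $\Kom{\lambda}{\M}$ for arbitrarily large regular cardinals $\lambda$.
\end{itemize}
The \textbf{retract argument} is the observation that if $u=pj$ and $u$ has the left lifting property with respect to $p$, then $u$ is a retract of $j$, together with its dual.
\end{numpar}

\begin{dfn}
A \textbf{model structure} on a category consists of classes of cofibrations, weak equivalences and fibrations, such that the weak equivalences have the 2-out-of-3 property and both (cofibrations, trivial fibrations) and (trivial cofibrations, fibrations) are weak factorisation systems. These two systems are said to \textbf{underlie} it.

Sets $\I$ and $\I'$ \textbf{generate} the model structure if the two systems are $(\cof(\I),\I^\square)$ and $(\cof(\I'),\I'^\square)$, respectively. A model structure on a locally $\lambda$-presentable category $\M$ is \textbf{$\lambda$-combinatorial} if it is generated by sets of morphisms in $\Kom{\lambda}{\M}$.
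\end{dfn}

\begin{dfn}
Fix a weak factorisation system (cofibrations, trivial fibrations) on a category with finite colimits.
\begin{itemize}
\item A square from $A\to B$ to $E\to E'$ is a \textbf{Reedy cofibration} if $A\to E$ and $E\amalg_A B\to E'$ are cofibrations.
\item A \textbf{cofibrant replacement} of a string $X_0\to\dots\to X_n$ is a string of cofibrations between cofibrant objects, together with a morphism to the given string whose components are trivial fibrations. One is obtained by $n+1$ successive factorisations.
\end{itemize}
\end{dfn}

\begin{lem}
\label{lem:reedy}
Let $f'\to f$ be a square whose components are trivial fibrations. It has the right lifting property, in the arrow category, with respect to Reedy cofibrations. In particular, if $i$ is a cofibration between cofibrant objects, then every square $i\to f$ lifts to $f'$.
\end{lem}
\begin{proof}
Lift along $A\to E$ first, and then along $E\amalg_A B\to E'$. For the last claim, note that $\mathrm{id}_0\to i$ is a Reedy cofibration.
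\end{proof}

\end{document}
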